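\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\def\endproof{$\hfill \square$}

\begin{document}
\title{Lagrange's theorem for finite flat group schemes of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Let $R$ be a noetherian ring. We prove that a finite flat
group scheme over $R$ with connected fibres, commutative or not, is killed by
its order as soon as this order exceeds a constant depending only on $R$.
Over a quotient of a Dedekind domain the same holds for all group schemes of
prime power order. We also prove Lagrange's theorem over every local Artin
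ring when the special fibre has a diagonalizable subgroup which is large
compared with its index.

\section{Introduction}

Let $p$ be a prime. Let $R$ be a local Artin ring with maximal ideal $\m$ and
residue field $k$ of characteristic $p$. Let $\ell\geq 1$ be an integer with
$\m^{\ell}=0$. Let $G$ be a finite flat group scheme over $R$, not assumed to
be commutative. We write $|G|$ for its order and $G^0$ for its identity
component.

\begin{df}
The group scheme $G$ is killed by an integer $n$ if $g^n=1$ for every
$R$-algebra $S$ and every $g\in G(S)$.
\end{df}

Grothendieck asked whether a finite locally free group scheme is always killed
by its order (\cite{SGA}, VIII, 7.3.1). The question reduces to local Artin
rings. The answer is positive over a field (\cite{SGA}, VII$_{\rm A}$, 8.5)
and, by a theorem of Deligne, for commutative group schemes (see \cite{TO}).
It is negative in general: an example of order $4$ was made public in 2026 by
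A.~Mathew in the Lean library Mathlib. As we know of no printed account, we
verify this example in section 7.

This leaves the problem of deciding how far Lagrange's theorem does hold. Our
main result is that over a given base it can fail only if $G^0$ is small.

\begin{thm}\label{T1}
There is an explicit constant $N$, depending only on $p$ and $\ell$, such that
$G$ is killed by its order whenever $|G^0|\geq N$.
\end{thm}

The closest earlier result is due to Schoof \cite{S}, who treats all orders
under the hypothesis $\m^p=p\m=0$. Theorem \ref{T1} imposes no condition on
$R$.

Passing from $k$ to $R$ multiplies the exponent of a group scheme by at most
$p^{\ell-1}$. Hence, as in \cite{S}, the difficulty lies with the special
fibres whose exponent is close to their order. We show that these have a
diagonalizable subgroup of bounded index. They are covered by the next
theorem, whose bound does not involve $R$ at all.

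\begin{thm}\label{T2}
Let $b\geq 1$ be an integer and let $M:=4^{b^3}b$. Assume that the geometric
special fibre of $G^0$ has a diagonalizable subgroup of index at most $b$ and
of order at least $M^{2M+5}$. Then $G$ is killed by its order.
\end{thm}

Results of this kind were known for semidirect products of $\alpha_p$ by
$\mu_{p^t}$, where the index is $p$. Schoof \cite{S} and Torti \cite{T}
obtained them, for all $t$, by classifying the deformations. We use no
classification. Instead we turn the conjugation action of the diagonalizable
subgroup into a grading by $\mathbb{Z}$. The part of degree zero has a central
subgroup of bounded index and is handled by a transfer. If the other parts are
non-trivial, their orders are zero in $R$, and this reduces the problem to
characteristic $p$.

For a class of rings which contains $\mathbb{Z}/p^{\ell}$, $k[t]/(t^{\ell})$
and the quotients of arbitrarily ramified $p$-adic rings of integers, we can
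replace $G^0$ by $G$.

\begin{thm}\label{T3}
Assume that $R$ is a quotient of a discrete valuation ring.
\begin{enumerate}
\item[(i)] The group $G(R)$ is killed by $|G|$.
\item[(ii)] There is an explicit power $N'$ of $p$, depending only on $p$ and
$\ell$, such that $G$ is killed by its order whenever $N'$ divides $|G|$.
\end{enumerate}
\end{thm}

Let us call a finite locally free group scheme of constant order
\emph{exceptional} if it is not killed by its order.

\begin{cor}\label{C1}
Let $\Lambda$ be a noetherian ring.
\begin{enumerate}
\item[(i)] Only finitely many integers are orders of exceptional group schemes
over $\Lambda$ with connected fibres.
\item[(ii)] Assume that $\Lambda$ is the quotient of a noetherian domain by an
integrally closed ideal, for instance a quotient of a Dedekind domain. Then
only finitely many prime powers are orders of exceptional group schemes over
$\Lambda$.
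\end{enumerate}
\end{cor}

The example of order $4$ shows that Theorems \ref{T1} and \ref{T2} are false
without a lower bound on the order. Our bounds are very large, and we do not
determine the exceptional group schemes below them. In particular we do not
decide whether any exist over $\mathbb{F}_p$-algebras, or over quotients of
Dedekind domains.

\section{Powers of a point}

Let $G=\Spec A$ and let $I\subset A$ be the augmentation ideal. As $A$ is free,
whether $G$ is killed by a given integer can be tested after any injective
base change. By \cite{EGA}, $0_{\rm III}$, 10.3.1 we can thus make $k$
algebraically closed without changing $\ell$. The quotient $G/G^0$ is \'etale.
Hence $G$ is killed by its order if $G^0$ is.

Let $H$ be the Hopf algebra dual to $A$. A point $g\in G(S)$ is a group-like
element of $H_S=H\otimes_RS$. We denote by $J(g)\subset S$ the ideal generated
by the coordinates of $g-1\in H_S$. It is the smallest ideal modulo which
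$g=1$, and it is generated by the image of $I$. We have $J(g^i)\subset J(g)$
for all $i$, and the binomial formula gives
\begin{displaymath}
J(g^p)\subset pJ(g)+J(g)^p .
\end{displaymath}
By iteration we get the following standard facts.

\begin{lemma}\label{L1}
Let $g\in G(S)$ and $i\geq 0$.
\begin{enumerate}
\item[(i)] We have $J(g^{p^i})\subset pS+J(g)^{p^i}$.
\item[(ii)] If an ideal $\mathfrak{a}$ contains $p$ and $J(g)$, then
$J(g^{p^i})\subset\mathfrak{a}^{i+1}$.
\end{enumerate}
\end{lemma}

By (ii), if $G_k$ is killed by $e$ then $G$ is killed by $ep^{\ell-1}$. By (i),
a connected $G_k$ is killed by its order. Hence a connected $G$ is killed by a
power of $p$. We need a bound for this power which is independent of $R$, and
a crude one is enough.

\begin{lemma}\label{L2}
If $G$ is connected of order $n$, then it is killed by $n^{n+2}$.
\end{lemma}
{\bf Proof:} Let $g\in G(S)$. We first argue as in Dedekind's proof of the
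independence of characters. Consider a relation $\sum_{i=0}^jc_ig^i=0$ in
$H_S$, with $c_i\in S$ and $j\geq 1$. Applying the comultiplication we get
\begin{displaymath}
\sum_{i=1}^jc_i\,g^i\otimes(g^i-1)=0 .
\end{displaymath}
We apply a linear form $f$ to the second factor and divide by $g$. The result
is a relation of degree $j-1$ with leading coefficient $c_jf(g^j-1)$. The
Cayley--Hamilton theorem provides a monic relation of degree $n$. After $n$
steps we find
\begin{displaymath}
J(g^n)J(g^{n-1})\cdots J(g)=0 .
\end{displaymath}
Both $n$ and the order of $g$ are powers of $p$. Hence $h:=g^n$ is a power of
$g^j$ for each $j\in\{1,\ldots,n\}$. Therefore $J:=J(h)$ satisfies $J^n=0$.

Let $\sigma$ be the automorphism of $A_S$ given by left translation by $h$. For
$a\in A_S$ let $\varphi(a)\in S$ be the trace of the map $y\mapsto\sigma(ay)$.
The cyclicity of the trace gives $\varphi(aa')=\varphi(a\sigma(a'))$. Thus
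$\varphi$ vanishes on the ideal generated by the elements $\sigma(a')-a'$.
Modulo this ideal the universal point $x\in G(A_S)$ satisfies $hx=x$, so the
ideal contains $J$. We conclude that $\varphi(1)J=0$. As
$\varphi(1)\equiv n$ modulo $J$, we get $nJ\subset J^2$ and hence $n^nJ=0$.
Finally
\begin{displaymath}
h^{n^{n+1}}-1=\sum_{i=1}^{n-1}\binom{n^{n+1}}{i}(h-1)^i=0,
\end{displaymath}
because these binomial coefficients are divisible by $n^n$. \endproof

\medskip
The next lemma rests on Schur's transfer into a central subgroup. We express
the transfer by a norm, as in Deligne's proof of the commutative case.

\begin{lemma}\label{L3}
Let $C$ be a connected finite flat group scheme over $R$. Let $Z\subset C$ be a
central diagonalizable subgroup of index $m$, and assume that
$|C|\geq m^{2m+4}$. Then there are a power $\eta\leq m^{2m+4}$ of $p$ and a
diagonalizable subgroup $Z'\subset Z$ such that $\eta|Z'|$ divides $|C|$ and
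$c^{\eta}\in Z'(S)$ for all $S$ and all $c\in C(S)$. In particular $C$ is
killed by its order.
\end{lemma}
{\bf Proof:} Translation by $Z$ gives a decomposition $\cO(C)=\bigoplus_yL_y$,
where $y$ runs through the characters of $Z$. The ring $B:=L_0=\cO(C/Z)$ is
free of rank $m$ over $R$. The function $y\in\cO(Z)$ lifts to an element
$f_y\in L_y$, which is a unit since $\cO(C)$ is local. Hence $L_y=Bf_y$. For
$c\in C(S)$ let $c^*$ denote translation by $c$, and set
\begin{displaymath}
v_y(c):=\Nm_{B_S/S}\bigl(c^*(f_y)/f_y\bigr)\in S^{\times}.
\end{displaymath}
The norm is invariant under $S$-automorphisms of $B_S$. Therefore $v_y$ is a
character of $C$ and does not change if $f_y$ is multiplied by a unit of $B$.
The latter shows that $v_{y+y'}=v_yv_{y'}$. Thus the $v_y$ define a
homomorphism $v:C\to Z$. Its restriction to $Z$ is the $m$-th power map.

Let $\epsilon:=m^{m+2}$. By Lemma \ref{L2} applied to $C/Z$ we have
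$c^{\epsilon}\in Z(S)$, and therefore
\begin{equation}\label{E1}
(c^{\epsilon})^m=v(c^{\epsilon})=v(c)^{\epsilon}.
\end{equation}
If $Z$ is killed by $\epsilon$, we take $\eta:=\epsilon^2$ and $Z':=1$.

Otherwise $Z$ contains $\mu_{\epsilon}$. We write $Z[i]$ and $Z^i$ for the
kernel and the image of the $i$-th power map of $Z$. We take $\eta:=\epsilon$,
and we let $Z'$ be the inverse image of $Z^{\epsilon}$ under the $m$-th power
map. By (\ref{E1}) we have $c^{\eta}\in Z'(S)$. As $m$ divides $\epsilon$,
\begin{displaymath}
|Z'|=|Z|\cdot\frac{|Z[m]|}{|Z[\epsilon]|}\leq|Z|\cdot\frac{m}{\epsilon}
=\frac{|C|}{\eta}.
\end{displaymath}
All these numbers are powers of $p$, so $\eta|Z'|$ divides $|C|$. \endproof

\section{Graded group schemes}

In this section $k$ is algebraically closed and $G$ is connected. We assume
that $A=\bigoplus_{i\in\mathbb{Z}}A_i$ is a graded Hopf algebra, with $R$ in
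degree $0$. We define closed subschemes $G_+$, $G_-$ and $C$ of $G$ by the
ideals generated by the homogeneous elements of $I$ of degree $\leq 0$, of
degree $\geq 0$ and of degree $\neq 0$ respectively. They are subgroup schemes,
because the comultiplication preserves degrees and maps $f\in I$ into
$f\otimes 1+1\otimes f+I\otimes I$.

Part (i) below is an analogue of the open cell attached to an action of
$\mathbb{G}_m$ on a smooth group (see \cite{CGP}, section 2.1).

\begin{prop}\label{P1}
The following three properties hold:
\begin{enumerate}
\item[(i)] The group schemes $G_-$, $C$ and $G_+$ are flat over $R$, and the
multiplication $G_-\times C\times G_+\to G$ is an isomorphism of schemes.
\item[(ii)] The augmentation ideal $I_{\pm}$ of $G_{\pm}$ satisfies
$I_{\pm}^{|G_{\pm}|}=0$.
\item[(iii)] If $G_{\pm}$ is not trivial, then $|G_{\pm}|=0$ in $R$.
\end{enumerate}
\end{prop}
{\bf Proof:} By \cite{W}, 14.4 we have
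\begin{equation}\label{E2}
A_k\cong k[x_1,\ldots,x_d]/(x_1^{p^{h_1}},\ldots,x_d^{p^{h_d}}),\qquad
h_j\geq 1 .
\end{equation}
We can choose the $x_j$ homogeneous. Indeed, the ideals
$\{f\in A_k\,|\,f^{p^i}=0\}$ are homogeneous, and their images filter
$I_k/I_k^2$. The $i$-th step has dimension equal to the number of $j$ with
$h_j\leq i$. We take a homogeneous basis adapted to this filtration and lift
its members homogeneously to the corresponding ideals. This gives a surjection
from the right hand side of (\ref{E2}) to $A_k$, which is bijective by
dimension.

We lift each $x_j$ to a homogeneous element of $I$. The monomials $x^{\alpha}$
with $\alpha_j<p^{h_j}$ form a basis of $A$, and the non-constant ones form a
basis of $I$. Expanding $x_j^{p^{h_j}}$ in this basis gives a relation
$\Psi_j\in R[x_1,\ldots,x_d]$. It is homogeneous of degree $p^{h_j}\deg x_j$,
it has no constant term, and it is congruent to $x_j^{p^{h_j}}$ modulo $\m$.
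By Nakayama's lemma $A=R[x_1,\ldots,x_d]/(\Psi_1,\ldots,\Psi_d)$.

Let $\Sigma$ be the set of $j$ with $\deg x_j>0$. The ideal of $G_+$ is
generated by the $x_j$ with $j\notin\Sigma$. A non-constant monomial in the
other variables has positive degree. Hence for $j\notin\Sigma$ the polynomial
$\Psi_j$ becomes zero when these generators are set to zero. Thus $\cO(G_+)$
is defined by $|\Sigma|$ equations in $|\Sigma|$ variables, which form a
regular sequence modulo $\m$. It is therefore free of rank
$\prod_{j\in\Sigma}p^{h_j}$. The same argument applies to $G_-$ and to $C$,
with the variables of negative degree and of degree zero. The multiplication
map in (i) induces an isomorphism on the cotangent spaces of the special
fibres, so it is a closed immersion. Both sides are free of the same rank.
This proves (i).

At most $|G_+|-1$ different degrees occur in $I_+$, and all are positive. The
partial products of a non-zero product of homogeneous elements of $I_+$ have
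strictly increasing degrees. This proves (ii) for $G_+$.

If $G_+\neq 1$, let $f$ be a member of a basis of the homogeneous part of $I_+$
of lowest degree. Its comultiplication is $f\otimes 1+1\otimes f$. Translation
by $g\in G_+(S)$ is thus an automorphism of $\cO(G_+)_S$ which maps $f$ to
$f+f(g)$. Taking traces over $S$ we get $|G_+|f(g)=0$. For the universal point
this reads $|G_+|f=0$, which proves (iii) for $G_+$. The case of $G_-$ is
symmetric. \endproof

\section{Proof of Theorem \ref{T2}}

We may assume that $k$ is algebraically closed and that $G$ is connected. Let
$T_k\subset G_k$ be the given subgroup. Its character group $X$ is a finite
abelian $p$-group. Let $T$ be the diagonalizable group scheme over $R$ with
character group $X$.

\begin{lemma}\label{L4}
There is a finite free local $R$-algebra $R'$ such that $T_{R'}$ is isomorphic
to a closed subgroup of $G_{R'}$.
\end{lemma}
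{\bf Proof:} We embed $G$ in $\GL_n$ by the regular representation. A
representation of $T_k$ is a grading by $X$. Hence $T_k\to\GL_{n,k}$ lifts to a
closed immersion $T\to\GL_n$ of group schemes over $R$. The quotient
$Y:=\GL_n/G$ is affine and $\GL_n\to Y$ is a $G$-torsor (\cite{SGA}, V, 4.1).
Therefore $Y$ is smooth (\cite{EGA}, IV, 17.7.7).

The group $T$ acts on $Y$, and $T_k$ fixes the origin $y_0\in Y(k)$. So the
ideal of $y_0$ in the $X$-graded ring $\cO(Y)$ is homogeneous. We choose
homogeneous elements of this ideal which give a basis of the cotangent space of
$Y_k$ at $y_0$. Their zero scheme is stable under $T$ and is \'etale over $R$
at $y_0$. Its connected component at $y_0$ is a point $y\in Y(R)$, which is
fixed by $T$ because $T$ is connected.

Let $\Spec R'$ be the fibre of $\GL_n\to Y$ over $y$. It is finite and free
over $R$, and it is local since its special fibre is $G_k$. If
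$u\in\GL_n(R')$ is the tautological point, then $u^{-1}T_{R'}u$ fixes the
origin of $Y_{R'}$. It is therefore contained in $G_{R'}$. \endproof

\medskip
The bound in Theorem \ref{T2} does not depend on the base. So we replace $R$ by
$R'$ and assume that $T\subset G$. The use of the pigeonhole principle in the
next lemma is known in additive number theory as rectification (see
\cite{BLR}).

\begin{lemma}\label{L5}
The Hopf algebra $A$ has a grading by $\mathbb{Z}$ such that the subgroup $C$
of section 3 contains $T$ and has a central diagonalizable subgroup of index
at most $M$.
\end{lemma}
{\bf Proof:} Conjugation by $T$ gives a grading $A=\bigoplus_{w\in X}A(w)$ of
the Hopf algebra $A$. Let $W$ be the set of $w$ with $A(w)\neq 0$. We claim
that $|W|\leq b$.

The surjection $A\to\cO(T)$ is equivariant for left and right translations by
$T$. Hence each character $\chi\in\cO(T)$ lifts to an element $f_{\chi}\in A$
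on which both kinds of translations act through $\chi$. This element is a unit
and lies in $A(0)$. If $B\subset A$ is the ring of invariants under right
translation, we get $A=\bigoplus_{\chi}Bf_{\chi}$. Thus $B$ is free of rank
$|G|/|T|\leq b$, and every $w\in W$ occurs in $B$. This proves the claim.

The subgroup $X'\subset X$ generated by $W$ can be written as
$\bigoplus_{i=1}^b\mathbb{Z}/q_i$. Let $w_1,\ldots,w_b$ be the coordinates of
$w\in W$. There are at most $b^2$ numbers $w_i/q_i\in\mathbb{R}/\mathbb{Z}$. By
the pigeonhole principle there is an integer $a$ with $1\leq a\leq 4^{b^2}$
such that each $aw_i/q_i$ has distance less than $1/4$ from $0$. Let
$\omega_i(w)$ be the integer with
\begin{displaymath}
\omega_i(w)\equiv aw_i\ \ \mbox{mod}\ q_i\qquad\mbox{and}\qquad
|\omega_i(w)|<q_i/4 .
\end{displaymath}
If $w$, $w'$ and $w+w'$ lie in $W$, then
$\omega_i(w)+\omega_i(w')-\omega_i(w+w')$ is a multiple of $q_i$ of absolute
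value less than $q_i$, so it is zero. We choose an integral linear combination
$\omega$ of the $\omega_i$ which vanishes at an element of $W$ only if all
$\omega_i$ do. We give $A(w)$ the degree $\omega(w)$. The additivity just
proved shows that this is a grading of the Hopf algebra $A$.

The map $A\to\cO(T)$ is zero on $A(w)$ for $w\neq 0$. Hence $T\subset C$. Let
$Z\subset T$ be the common kernel of the characters in $X'$ which are killed
by $a$. Its index in $T$ is at most $a^b\leq 4^{b^3}$, so its index in $C$ is
at most $M$. If $\omega(w)=0$ then $aw=0$. Hence $Z$ acts trivially on the part
of $A$ of degree $0$, which maps onto $\cO(C)$. Thus $Z$ is central in $C$.
\endproof

\medskip
We can now prove Theorem \ref{T2}. We fix a grading as in Lemma \ref{L5}. Since
$|C|\geq|T|\geq M^{2M+5}$, Lemma \ref{L3} applies to $C$ and provides $\eta$
and $Z'$. The number $\nu:=|C|/\eta$ is a power of $p$ which satisfies
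\begin{equation}\label{E3}
\nu\geq|Z'|\qquad\mbox{and}\qquad\nu\geq M\geq 2b .
\end{equation}
We write $|G_-|\cdot|G_+|=p^i$. Then $|G|=p^i|C|$ and $p^i\leq b$. If $i=0$,
then $G=C$ and Lemma \ref{L3} gives the theorem. Assume that $i\geq 1$. By
Proposition \ref{P1} (iii) we have $p^iR=0$.

Let $g\in G(S)$. We write $g=g_-cg_+$ according to Proposition \ref{P1} (i).
The ideal $\mathfrak{n}:=J(g_-)+J(g_+)$ satisfies $\mathfrak{n}^{2b}=0$ by
Proposition \ref{P1} (ii). As $g\equiv c$ modulo $\mathfrak{n}$, we have
\begin{displaymath}
J(g^{\eta})\subset\mathfrak{n}+J(c^{\eta}).
\end{displaymath}
The point $c^{\eta}$ lies in $Z'(S)$. The augmentation ideal of the group
algebra over $\mathbb{F}_p$ of the character group of $Z'$ has zero $|Z'|$-th
power. Hence $J(c^{\eta})^{|Z'|}\subset pS$. From (\ref{E3}) we get
\begin{displaymath}
J(g^{\eta})^{p\nu}\subset\bigl(\mathfrak{n}+J(c^{\eta})\bigr)^{2\nu}
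\subset\mathfrak{n}^{\nu}+J(c^{\eta})^{\nu}\subset pS .
\end{displaymath}
By Lemma \ref{L1} (i) this gives $J(g^{p|C|})\subset pS$. By Lemma \ref{L1}
(ii) we conclude that $J(g^{p^i|C|})\subset p^iS=0$. Thus $g^{|G|}=1$.
\endproof

\section{Proof of Theorem \ref{T1}}

We set $\theta:=\log p/\log(p+1)$, so that $1/2<\theta<1$. The following
proposition says that over a field the exponent is much smaller than the order,
unless there is a diagonalizable subgroup of small index.

\begin{prop}\label{P2}
Let $k$ be algebraically closed and let $\Gamma$ be a connected group scheme of
order $p^r$ over $k$. Then there are integers $s,e\geq 0$ such that $\Gamma$
has a diagonalizable subgroup of index $p^s$, is killed by $p^e$, and
\begin{displaymath}
e\leq r-(1-\theta)s+3 .
\end{displaymath}
\end{prop}
{\bf Proof:} We may assume that $r\geq 1$. We write $\cO(\Gamma)$ as in
(\ref{E2}), with $h_1\geq\cdots\geq h_d$. Let $h:=h_2$ if $d\geq 2$ and $h:=0$
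if $d=1$. Let $u:=h_1-h$. Then $r-u\geq 2h+d-2$.

Let $K$ be the kernel and $Q$ the image of the iterated Frobenius
$F^h:\Gamma\to\Gamma^{(p^h)}$. The $dp^h$-th power of the augmentation ideal of
$K$ is zero. By Lemma \ref{L1} (i), $K$ is killed by $p^{e_1}$, where
\begin{displaymath}
e_1:=h+\lceil\log_pd\rceil\leq h+\frac{d+1}{2}\leq\frac{r-u+3}{2}.
\end{displaymath}
The ring $\cO(Q)$ is generated by $y:=x_1^{p^h}$, so it is $k[y]/(y^{p^u})$. If
$u\geq 1$, the Frobenius kernel $Q[F]$ has order $p$ and is therefore $\mu_p$
or $\alpha_p$.

Assume that $u=0$ or $Q[F]=\mu_p$. The map $F^j$ embeds $Q[F^{j+1}]/Q[F^j]$ in
$Q[F]^{(p^j)}$. Hence $Q$ is a successive extension of copies of $\mu_p$, and
so it is linearly reductive. Being connected, it is diagonalizable by Nagata's
theorem (\cite{DG}, IV, \S 3, 3.6). As $Q$ is a subgroup of $\Gamma^{(p^h)}$
and $k$ is perfect, $\Gamma$ has a diagonalizable subgroup of order $p^u$. We
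take $s:=r-u$ and $e:=e_1+u\leq r-s/2+3/2$.

Assume that $Q[F]=\alpha_p$. In the Hopf algebra dual to $\cO(Q)$, the
universal point of $Q$ has the form $g=1+yD+y^2(\cdots)$, where $D$ lies in the
Lie algebra of $Q[F]$. As $D^p=0$, we get $J(g^p)\subset(y^{p+1})$. Hence
$J(g^p)\subset J(g)^{p+1}$ for every point $g$ of $Q$, and $Q$ is killed by
$p^{\lceil\theta u\rceil}$. We take $s:=r$ and
$e:=e_1+\lceil\theta u\rceil\leq\theta r+5/2$. \endproof

\medskip
We now prove Theorem \ref{T1}. Let
\begin{displaymath}
b:=p^{\lfloor(\ell+2)/(1-\theta)\rfloor},\qquad M:=4^{b^3}b,
\end{displaymath}
and let $N$ be the least power of $p$ with $N\geq bM^{2M+5}$. We may assume
that $k$ is algebraically closed and that $G$ is connected of order
$p^r\geq N$. We apply Proposition \ref{P2} to $G_k$.

If $(1-\theta)s\geq\ell+2$, then $e+\ell-1\leq r$. As $G$ is killed by
$p^{e+\ell-1}$, it is killed by its order. Otherwise $G_k$ has a diagonalizable
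subgroup of index at most $b$. The order of this subgroup is at least
$N/b\geq M^{2M+5}$, and Theorem \ref{T2} applies. \endproof

\section{Quotients of discrete valuation rings}

\subsection{Proof of Theorem \ref{T3}}

Let $R$ be a quotient of a discrete valuation ring $V$ with field of fractions
$L$. Let $n:=|G|$.

We prove (i) by carrying out Deligne's norm argument in a commutative algebra
of matrices. Since $G/G^0$ is killed by its order, we may assume that $G$ is
connected. Then $A$ is a local Artin ring. Let $\mathfrak{M}$ be its maximal
ideal. We embed $G$ in $\GL_n$. The universal point of $G$ is a matrix
$x\in 1+M_n(\mathfrak{M})$.

Let $g\in G(R)$ and let $\tilde{g}\in M_n(V)$ be a lift of $g$. The commutative
$V$-algebra $L[\tilde{g}]\cap M_n(V)$ is a saturated submodule of $M_n(V)$,
hence a direct summand. By reduction we obtain a decomposition of $R$-modules
\begin{displaymath}
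M_n(R)=B\oplus D,
\end{displaymath}
where $B$ is a commutative subalgebra which contains $g$. As $g\equiv 1$
modulo $\m$, we have $g\in 1+\m B$. Successive approximation along the powers
of $\mathfrak{M}$ shows that each element of $1+M_n(\mathfrak{M})$ can be
written in a unique way as
\begin{displaymath}
\beta(1+\delta),\qquad\beta\in 1+B\otimes_R\mathfrak{M},\quad
\delta\in D\otimes_R\mathfrak{M}.
\end{displaymath}
We write $x$ in this form. Let $\sigma$ be the automorphism of $A$ given by
left translation by $g$. Then $\sigma(x)=gx$, and the uniqueness gives
$\sigma(\beta)=g\beta$. The ring $B\otimes_RA$ is commutative and free of rank
$n$ over $B$. Taking norms to $B$ we get $\Nm(\beta)=g^n\Nm(\beta)$. Since
$\beta$ is a unit, $g^n=1$. Thus (i) holds.

To prove (ii), let $N$ be as in section 5 and let $N':=N^3p^{\ell(N+1)}$. By
Theorem \ref{T1} we may assume that $m:=|G^0|$ is less than $N$. Then $G^0$ is
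killed by $E:=Np^{\ell}$, and $G$ is killed by $nE$. Let $n'$ be the part of
$n$ prime to $p$, and let $e:=n'Np^{\ell N}$.

We claim that $g^e$ centralizes $G^0$ for every point $g$ of $G$. To check this
we may assume that $k$ is algebraically closed and that $g$ is the universal
point of a connected component $\Spec S$ of $G$. The local ring $S$ is free of
rank $m$ over $R$, so the $\ell m$-th power of its maximal ideal is zero.
Conjugation by $g^{n'}$ acts on $\cO(G^0)_S$ by a matrix in $\GL_m(S)$ whose
order is a power of $p$. Its image in $\GL_m(k)$ is unipotent and is therefore
killed by $N$. By the binomial formula the kernel of $\GL_m(S)\to\GL_m(k)$ is
killed by $p^{\ell m}$. This proves the claim.

Let $S$ be any $R$-algebra, $g\in G(S)$ and $z\in G^0(S)$. Then $(gz)^e=g^ez'$
with $z'\in G^0(S)$. The two factors commute, so $(gz)^{eE}=g^{eE}$. Since $N'$
divides $n$, the number $eE$ divides $n/m$. Hence the morphism
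\begin{displaymath}
G\to G^0,\qquad g\mapsto g^{n/m}
\end{displaymath}
factors through $G/G^0$. In other words it comes from a point $h$ of $G^0$ with
values in $\cO(G/G^0)$. This ring is finite \'etale over $R$, so its local
factors are again quotients of discrete valuation rings. By (i) we have
$h^m=1$. Thus $G$ is killed by $n$. \endproof

\subsection{Proof of Corollary \ref{C1}}

By primary decomposition $\Lambda$ embeds in a finite product of local Artin
rings $R_i$. An exceptional group scheme over $\Lambda$ remains exceptional
over one of the $R_i$. It is then not \'etale over $R_i$, so the residue
characteristic of $R_i$ is a prime which divides its order. If its fibres are
connected, its order is less than the constant which Theorem \ref{T1} attaches
to $R_i$. This proves (i).

In (ii) let $\Lambda=\Lambda_0/\mathfrak{a}$, with $\Lambda_0$ a noetherian
domain and $\mathfrak{a}$ integrally closed. If $\mathfrak{a}=0$, then
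$\Lambda$ embeds in a field and there are no exceptional group schemes.
Otherwise $\mathfrak{a}=\bigcap_i(\mathfrak{a}V_i\cap\Lambda_0)$ for finitely
many discrete valuation rings $V_i$, the Rees valuation rings of
$\mathfrak{a}$ (\cite{HS}, Chapter 10). We can thus take
$R_i=V_i/\mathfrak{a}V_i$ and apply Theorem \ref{T3} (ii). \endproof

\section{The example of order four}

We verify the example mentioned in the introduction, in coordinates suited to
a computation by hand. It is not new, and the proofs above do not use it. Let
\begin{displaymath}
R:=\mathbb{Z}[a,b]/(a^3,\,b^3,\,a^2b-2).
\end{displaymath}
This is a local ring in which $4=2a=2b^2=0$. It has $2^9$ elements, because
multiplication by $a^2b-2$ on $\mathbb{Z}[a,b]/(a^3,b^3)$ has determinant
$-2^9$. The ring $R/2R$ has $2^7$ elements, and the group $2R$ is generated by
$2$ and $2b$. Hence $2b\neq 0$.

For $v=(x,y)$ let $\lambda(v):=1+ax+by$. The rule $v*v':=v+\lambda(v)v'$ is a
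group law on the part of the affine plane where $\lambda$ is invertible. The
polynomials
\begin{displaymath}
\Phi_1:=x^2+ab^2xy+abx+b^2y,\qquad\Phi_2:=y^2+a^2y
\end{displaymath}
satisfy $\Phi_j(v*v')=\Phi_j(v)+\lambda(v)^2\Phi_j(v')$. They therefore define
a subgroup scheme $G$. Modulo the maximal ideal of $R$ they become $x^2$ and
$y^2$, so $\cO(G)$ is free with basis $1,x,y,xy$. On $G$ we have
$a^2x^2=b^2y^2=2by$, and hence $\lambda^2=1+2by$. The fourth power of the
universal point $v$ is
\begin{displaymath}
(1+\lambda)(1+\lambda^2)\,v=2by\cdot v .
\end{displaymath}
Its first coordinate is $2bxy\neq 0$. Thus $G$ is connected of order $4$ and is
not killed by $4$.

\end{document}
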